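\documentclass[preprint,amsmath,amssymb,aps]{revtex4-1}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Bounding the viscosity and shear modulus of space time using
causality, passivity and inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gravitational waves recorded by LIGO cross cosmological distances, and it
has been proposed that they reveal a viscosity and a shear modulus of space
time. We determine how large these quantities can be. We allow any homogeneous,
isotropic, passive medium of finite stiffness, with arbitrary memory and spatial
dispersion, that has inertia $w=\rho+p$ and transmits stress no faster than a
speed $u\le1$. Its shear modulus is at most $u^2w$. For $u<1$ the viscosity felt
by a gravitational wave obeys $(2/\pi)\int_0^\infty\eta\,d\omega\le w\,g(u)$,
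where $g=3u^2/[4(1-u^2)]$ for $u^2\le1/3$ and $g=(1+3u^2)^2/[16(1-u^2)]$
otherwise. For $u=1$ no such sum rule holds, but the frequency-averaged fraction
of energy absorbed in a time $T$ is at most $4\pi GwT^2$, to leading order in $G$
and in the ratio of period to $T$. This is the Gertsenshtein conversion
probability of a magnetic field. All three bounds are attained. A medium with
$w=0$ has exactly zero shear viscosity and shear modulus. For the path and band
of GW150914 the mean viscosity is below about $2.5\times10^{-13}$~Pa\,s if
$u^2\le1/3$, and below about $1.2\times10^{7}$~Pa\,s for any $u\le1$.
\end{abstract}

\maketitle

\section{Introduction}

Einstein found the wave solutions of the linearized field equations in 1916
\cite{einstein}. A century later the Laser Interferometer Gravitational-Wave
Observatory (LIGO) reported the event GW150914, produced by two merging black
holes more than a billion light years away \cite{ligo}. Such a signal probes
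whatever it has travelled through. McDuffee \cite{mcduffee}, motivated by the
duality between the Navier-Stokes and Einstein equations \cite{bkls}, proposed
using it to assign a shear modulus and a viscosity to space time. That paper
arrived at the estimate $6.3\times10^{-39}$~Pa\,s and concluded that space time
acts as a perfect fluid.

Hawking had shown that a fluid of viscosity $\eta$ absorbs gravitational wave
energy at the rate $16\pi G\eta$ \cite{hawking}. With this formula Goswami et al.\
obtained $\eta\lesssim2.3\times10^9$~Pa\,s from GW150914 \cite{goswami}. Lu et
al.\ combined several events to limit the damping rate to
$6.75\times10^{-4}$~Mpc$^{-1}$ \cite{lu}, which corresponds to
$1.8\times10^8$~Pa\,s. Current catalog tests of the gravitational wave distance
probe the same attenuation \cite{gwtc}.

The closest theoretical result is due to Baym, Patil and Pethick \cite{baym}. For
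a gas in the relaxation time approximation they showed that the viscosity felt at
frequency $\omega$ is at most of order $p/\omega$, where $p$ is the pressure.
Flauger and Weinberg studied cold dark matter \cite{flauger}. Smolin argued that
realistic matter absorbs gravitational waves inefficiently \cite{smolin}, and
Palessandro and Sloth did so for bound states \cite{palessandro}. There are also
sum rules for the absorption by a finite body \cite{impulsive} and for the shear
spectral function of a plasma at zero wave vector \cite{romatschke}, and a
causality bound on the hydrodynamic viscosity in terms of a relaxation time
\cite{gavassino}. These results do not give the largest absorption that an
unknown medium could produce, which is the relevant question for the dark sector
or for a material model of the vacuum.

We answer that question, with optimal constants and without choosing a
microscopic model. The difficulty is that causality and inertia directly restrict
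only the strains that accelerate matter, which have helicity zero and one. A
gravitational wave has helicity two. Moreover it lies on the light cone, where
bounds at zero wave vector do not apply. We connect the three helicities by an
identity that follows from causality and isotropy.

Our analytic tools are borrowed. Dispersion relations along tilted lines in
frequency and wave vector go back to Leontovich \cite{leontovich}, and Creminelli
et al.\ used them to bound the electromagnetic response of media \cite{cjss}.
Positivity of a passive response at complex wave vector is due to Vladimirov
\cite{vladimirov} and was recently developed in Ref.~\cite{clsz}. Meyer used
imaginary wave vectors to study photon emission \cite{meyer}. To our knowledge
the helicity-two inequality (\ref{eq:S}), Theorems 1--3 and the extremal media of
Theorem 4 are new.

Before proceeding we should say what is meant by the viscosity of space time.
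Gravity obeys general relativity throughout this paper. Everything else that
fills space, including any substance attributed to the vacuum, is called the
medium. Its viscosity is defined by the work that a passing wave does on it.
Section~\ref{sec:medium} describes the medium, Section~\ref{sec:wave} the wave,
and Section~\ref{sec:proof} derives the bounds. We set $c=1$ except in numerical
values.

\section{The Navier-Stokes equation, its causal generalizations and the Einstein
field equation}\label{sec:medium}

In the duality of Bredberg et al.\ \cite{bkls}, as in Damour's description of
horizons \cite{damour}, the fluid lives on a hypersurface and has the surface
viscosity $1/16\pi G$. It is not a substance through which waves travel, so we
work with the field equation directly.

Consider a medium at rest with energy density $\rho$ and pressure $p$, on scales
where the background curvature can be neglected. Write
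$ds^2=-dt^2+(\delta_{ij}+h_{ij})dx^idx^j$ and call $\epsilon=h/2$ the strain. The
stress $\sigma_{ij}=-\delta T^i{}_j$ and momentum density $J_i=\delta T^0{}_i$
obey $\partial_tJ_i=\partial_j\sigma_{ij}$. Apart from reversible work against
$p$, the medium receives the power $\sigma:\dot\epsilon$ per unit volume, where
$e:e'=e_{ij}e'_{ij}$. The transverse traceless part of the field equation is
\begin{equation}
\ddot h_{ij}-\nabla^2h_{ij}=-16\pi G\,\sigma_{ij}.
\end{equation}
The Navier-Stokes law $\sigma_{ij}=\eta\dot h_{ij}$ gives Hawking's damping rate,
but it also transmits shear stress instantaneously. We replace it by the general
linear law with memory,
\begin{equation}\label{eq:law}
\sigma(t,\mathbf k)=\int_{-\infty}^t\Phi(t-t',\mathbf k)\,
\dot\epsilon(t',\mathbf k)\,dt'.
\end{equation}
The kernel $\Phi$ acts on symmetric matrices and includes the effect of any
motion that the strain induces. We assume invariance under rotations and
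reflections, so $\Phi$ is real and even in $\mathbf k$. For a real symmetric
matrix $e$ define
\begin{equation}
\Phi_e=e:\Phi e,\qquad
\chi_e(y,\mathbf k)=y\int_0^\infty e^{-yt}\,\Phi_e(t,\mathbf k)\,dt .
\end{equation}
Thus $\chi_e$ is the modulus for a strain growing as $e^{yt}$. Two subscripts
denote the associated symmetric bilinear form, and
$(\mathbf a\odot\mathbf b)_{ij}=(a_ib_j+a_jb_i)/2$. We make five hypotheses.

\emph{(H1) Finite stiffness.} $\Phi$ is continuous and bounded for $t\ge0$ and
real $\mathbf k$.

\emph{(H2) Causality.} $\Phi(t,\cdot)$ is the Fourier transform of a distribution
supported in $|\mathbf x|\le ut$, where $0<u\le1$.

\emph{(H3) Passivity under strain.} A cycle of strain does non-negative net work.
In particular, for every real smooth $b$ of compact support with $\int b\,dt=0$,
\begin{equation}
q(b)=\iint\Phi_e(|t-t'|,\mathbf k)\,b(t)b(t')\,dt\,dt'\ge0 .
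\end{equation}

\emph{(H4) Passivity under a body force.} Let $w=\rho+p$. For real $\mathbf k$
and $\boldsymbol\xi$, with $\ell=\mathbf k\odot\boldsymbol\xi$, and for $y>0$,
\begin{equation}
\chi_\ell(y,\mathbf k)\le w\,y^2|\boldsymbol\xi|^2 .
\end{equation}

\emph{(H5) Covariance.} A static change of coordinates produces no stress, so
$\chi_{\ell,e}(y,\mathbf k)\to0$ as $y\downarrow0$ for every $e$.

The form of (H4) comes from the equivalence principle. Let
$\boldsymbol\Xi=\boldsymbol\xi\,e^{yt}\sin\mathbf k\cdot\mathbf x$, whose
symmetrized gradient is the strain $\ell\,e^{yt}\cos\mathbf k\cdot\mathbf x$. In
the coordinates $\mathbf x+\boldsymbol\Xi$ this strain disappears. The medium
instead feels the force density $w\ddot{\boldsymbol\Xi}$ and has the velocity
$\mathbf J/w+\dot{\boldsymbol\Xi}$. Using $\partial_tJ_i=\partial_j\sigma_{ij}$,
the mean work per unit volume done by the force up to $t=0$ is
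$(wy^2|\boldsymbol\xi|^2-\chi_\ell)/4$. Hypothesis (H4) says that this work is
not negative.

The standard causal replacements for the Navier-Stokes equation satisfy these
hypotheses. They have the symmetric hyperbolic form (see, e.g., Ref.~\cite{gdn})
\begin{equation}\label{eq:class}
\partial_tU+\mathbf A\cdot\nabla U+QU=s_{\dot\epsilon},\qquad
e:\sigma=\langle s_e,U\rangle
\end{equation}
on a Hilbert space. The $A_j$ are self-adjoint, with
$\|\mathbf n\cdot\mathbf A\|\le u$ for unit $\mathbf n$, and $e^{-tQ}$ is a
contraction semigroup. Momentum is represented by vectors $P_i$ with
$\langle P_i,P_j\rangle=w\delta_{ij}$, $QP_i=Q^\dagger P_i=0$ and
$A_jP_i=A_iP_j$, and $s_e=e_{ij}A_jP_i$. Examples are linearized Israel-Stewart
fluids \cite{is} and viscoelastic solids with non-negative moduli. Another is the
linearized Boltzmann equation, where $\mathbf A$ is the particle velocity and $Q$
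the collision operator.

To verify the claim, put $B=Q+i\mathbf k\cdot\mathbf A$. Then
$\Phi_e=\langle s_e,e^{-tB}s_e\rangle$. The estimate
$\|e^{-tB}\|\le e^{ut|\im\mathbf k|}$ gives (H1) and, by the Paley-Wiener
theorem, (H2). The energy inequality for (\ref{eq:class}) gives (H3). With
$P=\xi_iP_i$ we have $s_\ell=-iBP=iB^\dagger P$, and therefore
\[
\chi_\ell=y^2\|P\|^2-y^3\re\langle P,(y+B)^{-1}P\rangle\le wy^2|\boldsymbol\xi|^2 .
\]
Finally $\|(y+B)^{-1}BP\|\le2\|P\|$, and likewise for $B^\dagger$, so
$\chi_{\ell,e}=O(y)$. Our proofs use only (H1)--(H5), which admit more media than
(\ref{eq:class}).

\section{The observation of gravitational waves}\label{sec:wave}

GW150914 swept from 35 to 250~Hz and came from redshift $z\approx0.09$
\cite{ligo}, so it travelled for $T\approx4.1\times10^{16}$~s. The mean inertia
of the Universe is fixed by its expansion, since $4\pi Gw=-\dot H$ in a spatially
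flat cosmology. The Planck parameters $H_0=67.4$~km\,s$^{-1}$Mpc$^{-1}$ and
$\Omega_m=0.315$ \cite{planck} give $w=2.4\times10^{-10}$~Pa today and
\begin{equation}\label{eq:w}
w\le3.2\times10^{-10}\ \text{Pa}
\end{equation}
out to that redshift.

Let a wave with $\dot h_{xy}=\varepsilon\cos k(z-t)$ act for $0\le t\le T$ on a
medium initially in equilibrium. Its angular frequency is $k$ and its
polarization is $e_\times=\hat{\mathbf x}\odot\hat{\mathbf y}$. By
(\ref{eq:law}), the mean work per unit volume is $\varepsilon^2T\eta_T/2$, where
\begin{equation}\label{eq:etaT}
\eta_T(k)=\int_0^T\Big(1-\frac tT\Big)\Phi_\times(t,k\hat{\mathbf z})\cos kt\,dt .
\end{equation}
A Navier-Stokes fluid would receive the same work if its viscosity were $\eta_T$.
The wave has energy density $\varepsilon^2/32\pi G$. To first order in $G$ it
therefore loses the fraction $16\pi G\eta_TT$ of its energy, so $\eta_T$ is the
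quantity that attenuation measurements constrain.

We also use a version with a smooth cutoff,
\begin{equation}
\hat\eta_\gamma(k)=\int_0^\infty e^{-\gamma t}\,
\Phi_\times(t,k\hat{\mathbf z})\cos kt\,dt
=\re\frac{\chi_\times(\gamma-ik,k\hat{\mathbf z})}{\gamma-ik}.
\end{equation}
The steady viscosity $\eta(k)\,dk$ is the limit of $\hat\eta_\gamma(k)\,dk$ as
$\gamma\downarrow0$, taken as a measure on $k>0$. We show below that this limit
exists when $u<1$.

\section{The theoretical properties of space time as a viscoelastic
medium}\label{sec:proof}

\subsection{The spectrum of the medium}

Let $N_e=\sup|\Phi_e|$ and $N=N_\times$. Fix a real $\mathbf k$. Take any real
test function $b$, with integral $a$, and let $\varphi_R(t)=\varphi(t/R)/R$,
where $\varphi\ge0$ is a test function of integral one. The convolution of
$\Phi_e(|t|,\mathbf k)$ with $\varphi_R$ is bounded by $N_e$ and has derivative
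$O(1/R)$. Hence $|q(b,\varphi_R)|\le N_e|a|+o(1)$ and $|q(\varphi_R)|\le N_e$.
Applying (H3) to $b-a\varphi_R$ and letting $R\to\infty$ gives
$q(b)\ge-3N_ea^2$.

Thus $\Phi_e(|t|,\mathbf k)+3N_e$ is positive definite. By Bochner's theorem
there is a finite measure $\nu_e(d\omega;\mathbf k)$ on $[0,\infty)$,
non-negative on $\omega>0$, with
\begin{equation}\label{eq:spec}
\Phi_e=\int\cos\omega t\;d\nu_e,\qquad
\chi_e=\int\frac{y^2}{y^2+\omega^2}\,d\nu_e .
\end{equation}
The atom at $\omega=0$ is the time average of $\Phi_e$. It may be negative, but
$\nu_e+N_e\delta_0\ge0$. By uniqueness, $\nu_e$ is a quadratic form in $e$. The
limit $y\downarrow0$ in (H5) and (H4) gives
\begin{equation}\label{eq:ward}
\nu_{\ell,e}(\{0\})=0,\qquad\nu_\ell\ge0,\qquad
\int\frac{d\nu_\ell}{\omega^2}\le w|\boldsymbol\xi|^2 .
\end{equation}

\subsection{Complex wave vectors}

By (H1), (H2) and the Paley-Wiener and Phragm\'en-Lindel\"of theorems,
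$\Phi_e(t,\cdot)$ is entire and $|\Phi_e|\le N_ee^{ut|\im\mathbf k|}$. In
particular $\Phi_e(0,\mathbf k)$ does not depend on $\mathbf k$. Isotropy makes
it equal to
\begin{equation}
\Phi^0_e=2\mu|e^\circ|^2+K(\tr e)^2 ,
\end{equation}
where $e^\circ$ is the traceless part of $e$. This defines the instantaneous
shear modulus $\mu$ and bulk modulus $K$. Also, $\chi_e$ is holomorphic in the
tube $\re y>u|\im\mathbf k|$, where
\begin{equation}\label{eq:tube}
|\chi_e(y,\mathbf k)|\le\frac{N_e|y|}{\re y-u|\im\mathbf k|}.
\end{equation}

Put $Z_e=(\chi_e+N_e)/y$. By (\ref{eq:spec}), $\re Z_e\ge0$ for real $\mathbf k$.
Let $\mathbf n$ be real with $u|\mathbf n|<1$, and let $\gamma>0$. The function
$\zeta\mapsto Z_e(\gamma+\zeta,i\zeta\mathbf n)$ is bounded and holomorphic for
$\re\zeta\ge0$. On the imaginary axis its wave vector is real, so its real part
is non-negative there, and hence throughout the half plane.

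Now let $\gamma\downarrow0$. The limit $Z_e(\zeta,i\zeta\mathbf n)$ has
non-negative real part. It is real for $\zeta>0$, because $\chi_e$ is real and
even in $\mathbf k$, and there it is $O(1/\zeta)$ by (\ref{eq:tube}). Any such
function equals $\int\zeta(\zeta^2+\omega^2)^{-1}d\varrho$ for a finite
non-negative measure $\varrho$ on $[0,\infty)$ \cite{cauer}. Therefore
\begin{equation}\label{eq:ray}
\chi_e(y,iy\mathbf n)=\text{const}+\int_{(0,\infty)}\frac{y^2}{y^2+\omega^2}\,
d\varrho_{e,\mathbf n}(\omega),
\end{equation}
which is non-decreasing in $y>0$.

\subsection{The limits of short and long scales}

The functions $\chi_e(\lambda y,\lambda\mathbf k)$, $\lambda>0$, are locally
uniformly bounded in the tube by (\ref{eq:tube}). By (\ref{eq:ray}) they converge
as $\lambda\to\infty$ when $y$ is real and $\mathbf k$ is imaginary. These points
form a set of uniqueness for holomorphic functions. Vitali's theorem then gives a
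locally uniform limit $X_e(y,\mathbf k)$ in the whole tube. It is holomorphic,
isotropic and homogeneous of degree zero, and $X_e(1,\mathbf 0)=\Phi^0_e$.

The rescaled measures $\nu^\lambda_e(I)=\nu_e(\lambda I;\lambda\hat{\mathbf z})$
have bounded total variation. Along a subsequence they converge weakly on the
compact interval $[0,\infty]$, for all $e$ at once. Let $\hat\nu_e$ be the
restriction of the limit to $[0,\infty)$. It is non-negative on $\omega>0$, and
\[
X_e(1,\hat{\mathbf z}/y)=X_e(y,\hat{\mathbf z})
=\int\frac{y^2}{y^2+\omega^2}\,d\hat\nu_e\qquad(y>0).
\]
The left side is even in $y$ and holomorphic for $|y|>u$. By Stieltjes inversion
$\hat\nu_e$ vanishes on $(u,\infty)$. Hence, for complex $|k|<1/u$,
\begin{equation}\label{eq:X}
X_e(1,k\hat{\mathbf z})=\int_{[0,u]}\frac{d\hat\nu_e}{1+k^2\omega^2}
=\Phi^0_e-S_ek^2+O(k^4),\qquad S_e=\int\omega^2\,d\hat\nu_e .
\end{equation}
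In particular $\hat\nu_e$ has total mass $\Phi^0_e$.

The same argument applies as $\lambda\to0$. It gives a representation like
(\ref{eq:X}) whose measure, for $e=e_\times$, has total mass
$\mu_0=\lim_{y\downarrow0}\chi_\times(y,\mathbf0)$, the relaxed shear modulus. At
$k=in$ with $0\le n<1/u$, the integrand equals one at $\omega=0$ and is at least
one elsewhere. So
\begin{equation}\label{eq:low}
\lim_{y\downarrow0}\chi_\times(y,iny\hat{\mathbf z})\ge\mu_0 .
\end{equation}

\subsection{From inertia to helicity two}

Besides $e_\times$ we use the polarizations
\[
e_1=\hat{\mathbf x}\odot\hat{\mathbf z},\qquad
e_L=\hat{\mathbf z}\odot\hat{\mathbf z},\qquad
e_D=e_L-\tfrac12(\hat{\mathbf x}\odot\hat{\mathbf x}
+\hat{\mathbf y}\odot\hat{\mathbf y}).
\]
They satisfy $\Phi^0_\times=\Phi^0_1=\mu$, $\Phi^0_L=K+4\mu/3$ and
$\Phi^0_{L,D}=2\mu$.

For $\mathbf k$ along $\hat{\mathbf z}$, both $e_1$ and $e_L$ have the form
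$\mathbf k\odot\boldsymbol\xi$. By (\ref{eq:ward}), $\nu^\lambda_1$ and
$\nu^\lambda_L$ are non-negative and each obeys
$\int\omega^{-2}d\nu^\lambda\le w$. Their limits are non-negative, are supported
in $[0,u]$, and obey $\int(\omega^2+\delta)^{-1}d\hat\nu\le w$ for all
$\delta>0$. It follows that
\begin{equation}\label{eq:mu}
0\le\mu\le u^2w,\qquad K+\tfrac43\mu\le u^2w,\qquad S_1\le u^2\mu .
\end{equation}

Next let $\phi$ be continuous, of compact support, and equal to one on $[0,u]$.
The measure $\nu^\lambda_{L,D}$ has no atom at zero, and the form $\nu^\lambda$
is positive semidefinite on $\omega>0$. The Cauchy-Schwarz inequality gives
\[
\Big(\int\phi\,d\nu^\lambda_{L,D}\Big)^2
\le\int\frac{d\nu^\lambda_L}{\omega^2}\int\phi^2\omega^2\,d\nu^\lambda_D
\le w\int\phi^2\omega^2\,d\nu^\lambda_D ,
\]
and in the limit
\begin{equation}\label{eq:CS}
4\mu^2\le w\,S_D .
\end{equation}

We now use the fact that $X_e(1,\mathbf k)$ is holomorphic in all three
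components of $\mathbf k$ near zero. Its second-order Taylor term is an isotropic
polynomial, quadratic in $e$ and in $\mathbf k$. For traceless $e$ the only such
polynomials are combinations of $|\mathbf k|^2|e|^2$ and $|e\mathbf k|^2$. Thus
$S_e=c_1|e|^2+c_2|e\hat{\mathbf z}|^2$ for two constants, and
\[
S_\times=\tfrac12c_1,\qquad S_1=\tfrac12c_1+\tfrac14c_2,\qquad
S_D=\tfrac32c_1+c_2 .
\]
Eliminating the constants gives the identity $S_\times=4S_1-S_D$. With
(\ref{eq:mu}) and (\ref{eq:CS}) it becomes, for $w>0$,
\begin{equation}\label{eq:S}
S_\times\le4\mu\Big(u^2-\frac\mu w\Big).
\end{equation}
If $w=0$, then $\mu=S_1=0$, and $S_\times=0$ because $S_\times,S_D\ge0$.

It remains to limit how much of $\mu$ can relax. By isotropy and
(\ref{eq:ray}), $\chi_e(y,\mathbf0)=2\mu(y)|e^\circ|^2+K(y)(\tr e)^2$, with
$\mu(y)$ and $K(y)$ non-decreasing. By (\ref{eq:ward}), $\chi_1$ and $\chi_L$ are
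non-negative at $\mathbf k=k\hat{\mathbf z}\ne0$, and by continuity also at
$\mathbf k=0$. Hence $\mu_0\ge0$ and $K(0^+)+4\mu_0/3\ge0$. Subtracting the last
inequality from the second one in (\ref{eq:mu}), and using $K\ge K(0^+)$, gives
$\mu-\mu_0\le3u^2w/4$.

Finally, for $0\le n<1/u$, (\ref{eq:X}) gives
\[
X(n):=X_\times(1,in\hat{\mathbf z})
=\mu+\int\frac{n^2\omega^2}{1-n^2\omega^2}\,d\hat\nu_\times
\le\mu+\frac{n^2S_\times}{1-u^2n^2}.
\]
Together with (\ref{eq:ray}), (\ref{eq:low}) and (\ref{eq:S}), this proves the
basic result.

\medskip\noindent\textbf{Theorem 1.} \emph{Assume (H1)--(H5) with $w>0$. Then
$0\le\mu_0\le\mu\le u^2w$ and $\mu-\mu_0\le3u^2w/4$. For all $y>0$ and
$0\le n<1/u$,}
\begin{equation}\label{eq:main}
\mu_0\le\chi_\times(y,iny\hat{\mathbf z})\le X(n)
\le\mu+4\mu\Big(u^2-\frac\mu w\Big)\frac{n^2}{1-u^2n^2}.
\end{equation}
\emph{If instead $w=0$, then $\Phi_\times(t,k\hat{\mathbf z})=0$ for all $t$ and
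$k$.}\medskip

For the last statement, the same argument shows that
$\chi_\times(y,iny\hat{\mathbf z})=0$ for all such $y$ and $n$. It then vanishes
identically by analyticity.

To eliminate $\mu$, write $\mu=ru^2w$ with $0\le r\le1$, and put
$\beta=u^2n^2$. Since $4r(1-r)\le1$,
\begin{equation}\label{eq:crude}
X(n)\le\frac{u^2w}{1-u^2n^2}.
\end{equation}
Theorem 1 also gives
\[
X(n)-\mu_0\le u^2w\Big[\min\big(r,\tfrac34\big)
+4r(1-r)\frac{\beta}{1-\beta}\Big].
\]
The bracket increases with $\beta$. For $r\ge3/4$ it is non-increasing in $r$,
and for $r\le3/4$ it is a parabola with vertex at $r=(1+3\beta)/8\beta$. That
vertex lies in $[0,3/4]$ exactly when $\beta\ge1/3$. So for $u<1$ and $n\le1$,
\begin{equation}\label{eq:g}
X(n)-\mu_0\le w\,g(u),\qquad
g(u)=\begin{cases}\dfrac{3u^2}{4(1-u^2)},&u^2\le\frac13,\\[3mm]
\dfrac{(1+3u^2)^2}{16(1-u^2)},&u^2\ge\frac13 .\end{cases}
\end{equation}

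\subsection{From the modulus to the viscosity}

The function $Z_\times(\gamma-ik,k\hat{\mathbf z})$ is bounded and holomorphic
for $\im k\ge0$, even when $u=1$. Its real part on the real axis is the even
function
\[
\Pi_\gamma(k)=\hat\eta_\gamma(k)+\frac{N\gamma}{\gamma^2+k^2}\ge0 .
\]
Poisson's formula at $k=i\kappa$, with $\kappa>0$, reads
\begin{equation}\label{eq:poisson}
\frac2\pi\int_0^\infty\frac{\kappa^2\,\Pi_\gamma(k)}{\kappa^2+k^2}\,dk
=n\big[\chi_\times(\kappa+\gamma,i\kappa\hat{\mathbf z})+N\big],\qquad
n=\frac\kappa{\kappa+\gamma}.
\end{equation}
The right side is controlled by Theorem 1.

To pass to a finite travel time, use
\[
\int_0^T\Big(1-\frac tT\Big)\cos at\,dt=\frac T2\sinc^2\frac{aT}2
\le\frac{\sqrt3\,\gamma}{\gamma^2+a^2},\qquad\gamma=\frac{\sqrt{12}}T ,
\]
where $\sinc x=\sin x/x$. The inequality is the elementary bound
$\sin^{-2}x-x^{-2}\ge1/3$. Set $a=\omega\pm k$, average over the two signs, and
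integrate against the non-negative measure $\nu_\times+N\delta_0$. For this value
of $\gamma$ we obtain
\begin{equation}\label{eq:fejer}
\eta_T(k)\le\sqrt3\,\Pi_\gamma(k).
\end{equation}

First suppose $u<1$. As $\gamma\downarrow0$ the functions
$Z_\times(\gamma-ik,k\hat{\mathbf z})$ converge, locally uniformly in $\im k>0$,
to $Z_\times(-ik,k\hat{\mathbf z})$. They have non-negative real parts, so their
boundary measures converge too. By (\ref{eq:ray}) with
$\mathbf n=\hat{\mathbf z}$, the limit on $k>0$ is
$\eta\,dk=(\pi/2)\,d\varrho_{\times,\hat{\mathbf z}}$. The total mass of
$\varrho_{\times,\hat{\mathbf z}}$ is the increase of
$\chi_\times(y,iy\hat{\mathbf z})$ from $y=0^+$ to $y=\infty$, which is at most
$X(1)-\mu_0$.

For a finite time and a band $0<k_1<k_2$, subtract (\ref{eq:poisson}) at
$\kappa_1=k_1/10$ from (\ref{eq:poisson}) at $\kappa_2=10k_2$. The resulting
weight is non-negative, and on the band it is at least $99/101$. By
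(\ref{eq:main}), (\ref{eq:g}) and $0\le\mu_0\le N$, the difference of the right
sides is at most
\[
\big[wg(u)+\mu_0+N\big]-(\mu_0+N)\Big(1-\frac\gamma{\kappa_1}\Big)
\le wg(u)+\frac{2N\gamma}{\kappa_1}.
\]
We apply (\ref{eq:fejer}) and note that $(101/99)\sqrt3\,\pi/2<2.8$ and
$20\sqrt{12}<70$. This proves the following.

\medskip\noindent\textbf{Theorem 2.} \emph{Assume (H1)--(H5) with $u<1$. Then}
\begin{equation}\label{eq:sum}
\frac2\pi\int_0^\infty\eta(k)\,dk\le w\,g(u).
\end{equation}
\emph{For every travel time $T$ and every band $0<k_1<k_2$,}
\begin{equation}\label{eq:band}
\int_{k_1}^{k_2}\eta_T(k)\,dk\le2.8\Big[w\,g(u)+\frac{70N}{k_1T}\Big].
\end{equation}

Now allow $u=1$. By (\ref{eq:crude}), $X(n)\le w/(1-n^2)$. For
$n=\kappa/(\kappa+\gamma)$ this gives
\[
\frac{X(n)}{\kappa+\gamma}\le\frac{w(\kappa+\gamma)}{\gamma(2\kappa+\gamma)}
\le\frac w{2\gamma}+\frac w{4\kappa}.
\]
Divide (\ref{eq:poisson}) by $\kappa$, apply (\ref{eq:fejer}), and use
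$\sqrt3/2\gamma=T/4$. For an average over a band, take $\kappa=k_2$ and discard
the non-negative contribution of $\Pi_\gamma$ from outside the band. We obtain a
bound that holds at every signal speed.

\medskip\noindent\textbf{Theorem 3.} \emph{Assume (H1)--(H5) with $u\le1$. For
all $T,\kappa>0$,}
\begin{equation}\label{eq:lum}
\frac2\pi\int_0^\infty\frac{\kappa}{\kappa^2+k^2}\,\eta_T(k)\,dk
\le\frac{wT}4+\frac{\sqrt3\,(N+w/4)}\kappa .
\end{equation}
\emph{The uniform average of $\eta_T$ over $[k_1,k_2]$ is at most
$\pi k_2/(k_2-k_1)$ times the right side evaluated at $\kappa=k_2$.}\medskip

The weight in (\ref{eq:lum}) has integral one. For $\kappa T\gg1+N/w$, the
averaged fraction of energy absorbed is therefore at most $4\pi GwT^2$ to leading
order.

\subsection{Media that attain the bounds}

Fix $w>0$, $u$, a modulus $\mu\in[0,u^2w]$ and a frequency $m\ge0$. If $m>0$,
require also $\mu\le3u^2w/4$. Set
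\[
K=u^2w-\tfrac43\mu,\qquad\alpha=6u^2\mu-\frac{8\mu^2}w,\qquad
\Omega^2=u^2|\mathbf k|^2+m^2 ,
\]
and introduce the polynomial
\[
E_e=|\mathbf k|^2|e|^2-2|e\mathbf k|^2+2(\tr e)\,\mathbf k\cdot e\mathbf k
-|\mathbf k|^2(\tr e)^2=|\mathbf k|^2\big[|\bar e|^2-(\tr\bar e)^2\big].
\]
Here $\bar e$ is the $2\times2$ block of $e$ transverse to $\mathbf k$, so
$E_{\ell,e}=0$. Define a medium by
\begin{equation}\label{eq:ext}
\Phi_e=\Phi^0_e\cos\Omega t-\alpha E_e\frac{1-\cos\Omega t}{\Omega^2},\qquad
\chi_e=\frac{y^2\Phi^0_e-\alpha E_e}{y^2+\Omega^2}.
\end{equation}

This kernel is bounded, and it is entire in $\mathbf k$ with exponential type
$ut$, so (H1) and (H2) hold. Since $E_{\ell,e}=0$, (H5) holds. So does (H4),
because
$\Phi^0_\ell\le u^2w|\mathbf k|^2|\boldsymbol\xi|^2\le w\Omega^2|\boldsymbol\xi|^2$.

For (H3) we need the weight at the nonzero frequency $\Omega$ to be positive
semidefinite. This weight is $(\Sigma+m^2\Phi^0)/\Omega^2$, where
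$\Sigma=u^2|\mathbf k|^2\Phi^0+\alpha E$. If $m>0$ then $K\ge0$, so
$\Phi^0\ge0$. The form $\Sigma$ splits into helicity sectors. At
$\mathbf k=\hat{\mathbf z}$ they are
\[
\Sigma_\times=4\mu\Big(u^2-\frac\mu w\Big),\qquad\Sigma_1=u^2\mu,\qquad
\begin{pmatrix}\Sigma_L&\Sigma_{L,D}\\\Sigma_{L,D}&\Sigma_D\end{pmatrix}
=\begin{pmatrix}u^4w&2u^2\mu\\2u^2\mu&4\mu^2/w\end{pmatrix}.
\]
Each is positive semidefinite, which proves (H3).

Since $E_\times=k^2/2$ for $\mathbf k=k\hat{\mathbf z}$,
\begin{equation}
\chi_\times(y,iny\hat{\mathbf z})=
\Big[\mu+\frac{n^2\Sigma_\times}{1-u^2n^2}\Big]
\frac{y^2}{y^2+m^2/(1-u^2n^2)} .
\end{equation}
For $m=0$ this equals the upper bound in (\ref{eq:main}). For $m>0$ and $u<1$,
choose $\mu=w\min\{3u^2/4,(1+3u^2)/8\}$. At $n=1$ the bracket is then $wg(u)$,
and the medium has a single absorption line of that strength at the frequency
$m/\sqrt{1-u^2}$.

For $u=1$ choose $m=0$ and $\mu=w/2$. Then $\Phi_\times=w\cos kt-w/2$, and
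(\ref{eq:etaT}) gives
\begin{equation}\label{eq:gert}
\eta_T(k)=\frac{wT}4\Big[1+\sinc^2kT-\sinc^2\frac{kT}2\Big].
\end{equation}
The average in (\ref{eq:lum}) is $wT/4+O(w/\kappa)$. We have thus shown:

\medskip\noindent\textbf{Theorem 4.} \emph{Among media satisfying (H1)--(H5), the
upper bound (\ref{eq:main}) is attained for every $\mu\in[0,u^2w]$, for all $y$
and $n$ at once. The sum rule (\ref{eq:sum}) is attained for every $u<1$, by a
line at any prescribed frequency. For $u=1$ the coefficient of $wT$ in
(\ref{eq:lum}) cannot be lowered, and the integral of $\eta_T$ over a band has no
bound independent of $T$.}

\section{Implications}

We first summarize the argument. Passivity gives the medium a positive absorption
spectrum, and causality confines that spectrum, at short wavelengths, to speeds
below $u$. Inertia limits the response at helicities zero and one. Analyticity
and isotropy transfer these limits to helicity two. The transferred bound
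controls the absorption of gravitational waves, and explicit media attain it.

We now insert the values from Section~\ref{sec:wave}. The shear modulus is at
most $3.2\times10^{-10}\,u^2$~Pa. For $u<1$, (\ref{eq:band}) limits the mean
viscosity over 35--250~Hz to $6.7\times10^{-13}g(u)$~Pa\,s. Theorem 3 covers
$u=1$. The results are:
\begin{center}
\begin{tabular}{lc}
\hline
Signal speed in the medium & Bound on the mean viscosity (Pa\,s)\\
\hline
$u\le10^{-3}$ & $5\times10^{-19}$\\
$u\le1/\sqrt3$ & $2.5\times10^{-13}$\\
$u\le0.99$ & $3.3\times10^{-11}$\\
$u\le1$ & $1.2\times10^{7}$\\
\hline
\end{tabular}
\end{center}
Here $k_1T\approx9\times10^{18}$, so the terms containing $N$ are negligible
unless $N$ approaches $10^{17}u^2w$. For the media (\ref{eq:class}) one has
$N=\mu\le u^2w$.

The second row is twenty orders of magnitude below the observational limit of
Ref.~\cite{lu}, and even the last row is an order of magnitude below it. The two
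kinds of limit differ in status, since ours follow from (H1)--(H5) and the value
of $w$ rather than from an attenuation measurement. The scale $w/\omega$ agrees
with that found for gases in Ref.~\cite{baym}. Theorem 2 shows that it governs
every medium in our class with $u<1$, and gives the best constant. For a gas
whose particle speeds extend up to that of light, the model-specific estimate of
Ref.~\cite{baym} remains stronger than our last row.

Theorem 4 shows that no estimate of order $w/\omega$ can hold for all causal
media. The exception has a familiar form. For $kT\gg1$ the medium (\ref{eq:gert})
absorbs the fraction $4\pi GwT^2$. A uniform magnetic field $\mathcal B$ converts
gravitational waves into light with probability $4\pi G\mathcal B_\perp^2T^2$, in
Heaviside units \cite{gertsenshtein}. Averaged over directions,
$\mathcal B_\perp^2$ equals $2\mathcal B^2/3$, which is the value of $\rho+p$ for
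the field. Thus, at given inertia and in the average (\ref{eq:lum}), no medium in
our class absorbs more than Gertsenshtein conversion does. In cosmological terms
the limit is $|\dot H|T^2$, or about $0.5\%$ for GW150914.

These results make precise the conclusion of Ref.~\cite{mcduffee} that space time
is a perfect fluid. A Lorentz invariant vacuum has $\rho+p=0$. If it obeys
(H1)--(H5), then by Theorem 1 its shear viscosity and shear modulus are exactly
zero, at all frequencies and wavelengths. We do not recover the nonzero estimate
of that paper, which treats the wave as a shear wave of the medium although the
two have different helicities. Nor can any definite nonzero value follow from $w$
and $u$, because multiplying $\Phi$ by a number between zero and one preserves
the hypotheses. The viscosity in the second row of the table would change the
energy of the signal by less than one part in $10^{21}$.

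The theorems concern linear response on a flat background, and the absorbed
fraction is computed to first order in $G$. The numerical values treat the path
as homogeneous and neglect the redshift of the frequency along it. The bounds on
viscosity are averages over frequency, so a narrow line can exceed them at its
center. Hypothesis (H1) excludes responses that grow without limit at high
frequency, such as the pair creation tail of a quantum field or absorption by
black holes. Extending the bounds to those cases, and to travel times comparable
with the Hubble time, remains open.

\end{document}
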